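\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\newtheorem{tht}{Theorem}[section]
\newtheorem{thl}[tht]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{thex}{Example}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of the Strict Positivstellensatz for Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a real Lie algebra with basis $x_1,\dots,x_d$. We give a short
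proof of Schm\"udgen's strict Positivstellensatz for the enveloping algebra
$\cE(\g)$. The proof also shows that the denominator can always be chosen to
be a power of $1-x_1^2-\cdots-x_d^2$.
\end{abstract}
{\small AMS subject classification: Primary: 14 P 10, 17 B 35}

\section{Introduction}

A Positivstellensatz certifies the positivity of a polynomial by an identity
involving sums of squares. On noncompact sets such identities generally need
denominators. Reznick \cite{R} and Putinar and Vasilescu \cite{PV} showed
that, under strict positivity assumptions, the powers of one quadratic
polynomial suffice. Schm\"udgen \cite{S2} obtained a Positivstellensatz for
enveloping algebras, with denominators taken from an Ore set. We give a
simpler proof of his theorem, which produces denominators of the same kind as
in the commutative case.

Throughout, $\g$ is a real Lie algebra with a fixed basis $x_1,\dots,x_d$,
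$d\ge1$, and $G$ is the corresponding connected, simply connected Lie group.
The complex enveloping algebra $\cE=\cE(\g)$ carries the involution with
$x_j^*=-x_j$. We put $x_0=\im\cdot1$ and
\[
a=\sum_{j=0}^d x_j^*x_j=1-x_1^2-\cdots-x_d^2 .
\]
Let $\cE_n$ be the space of elements of degree at most $n$. By the
Poincar\'e--Birkhoff--Witt theorem, the substitution $x_j\mapsto\im t_j$
identifies $\cE_n/\cE_{n-1}$ with the homogeneous polynomials of degree $n$ on
$\dR^d$. We write $\sigma_n(z)$ for the polynomial attached to $z\in\cE_n$.
Then $\sigma_{n+l}(zz')=\sigma_n(z)\sigma_l(z')$,
$\sigma_n(z^*)=\overline{\sigma_n(z)}$ and $\sigma_2(a)=|t|^2$.

Fix hermitean elements $f_1=1,f_2,\dots,f_r$ of $\cE$. Let $\cT_f$ be the set
of finite sums of elements $z^*f_lz$ with $z\in\cE$ and $1\le l\le r$. Let
$\cK_f$ be the set of (classes of) irreducible unitary representations $U$ of
$G$ with $dU(f_l)\ge0$ for all $l$. Let $\cE(\g;f)_+$ be the set of hermitean
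$z\in\cE$ with $dU(z)\ge0$ for all $U\in\cK_f$. Finally, let
$S\subseteq\cE\setminus\{0\}$ be a right Ore set containing $a$. We use only
that $S$, like every Ore set, is closed under multiplication.

\begin{tht}[Schm\"udgen]\label{T1}
Let $c\in\cE$ be hermitean of degree $2m$, and assume that\\
{\rm(i)} $c-\varepsilon\cdot1\in\cE(\g;f)_+$ for some $\varepsilon>0$,\\
{\rm(ii)} $\sigma_{2m}(c)(t)>0$ for all $t\in\dR^d\setminus\{0\}$.\\
Then there is an $s\in S$ such that $s^*cs\in\cT_f$ if $m$ is even, and
$\sum_{k=0}^d s^*x_k^*cx_ks\in\cT_f$ if $m$ is odd.
\end{tht}

We deduce it from the following sharper statement.

\begin{tht}\label{T2}
Under the same assumptions, and for either parity of $m$, there is an
$N\in\dN$ such that $a^Nca^N\in\cT_f$.
\end{tht}

Theorem \ref{T1} is stated in the form in which it is proved in \cite{S2} and
quoted in \cite{Na}. The 2004 preprint of \cite{S2} prints $\cT_f$ instead of
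$\cE(\g;f)_+$ in (i), which would make the assertion trivial. It also
substitutes $t_j$ rather than $\im t_j$ for $x_j$. This is immaterial for even
$m$. For odd $m$ the sign used here is the correct one, see
Example \ref{Ex1}.

The proof in \cite{S2} rests on the $*$-algebra generated by the fractions
$x_kx_la^{-1}$. A list of relations is used to show that this algebra is
algebraically bounded and to describe its representations. From a bounded
representation an unbounded one of $\cE$ is reconstructed and decomposed into
a direct integral, and finally the denominators are cleared by the Ore
condition. The later treatments known to us keep this algebra. In \cite{S3}
the method is axiomatized and extremal states are used; the axioms must then
be checked for the algebra at hand. Nahas \cite{Na} adds a regularity
argument, which treats $a$ as central, in order to weaken (i). We do not
consider that variant.

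We retain three ideas from \cite{S2}: the separation argument, the splitting
along the kernel of $a^{-1}$, and the measure on the sphere. The
simplification is to admit $a^{-1}$ only at the two ends of a product. We need
the fractions $a^{-k}za^{-k}$ only as an ordered vector space, so there are no
relations to verify and no common denominators to find. A spectral cut-off
turns a functional on this space into functionals on $\cE$ itself, and a short
estimate shows that these come from unitary representations of $G$. Direct
integrals are not needed. Besides textbook facts we quote one result, the
classical integrability criterion in Lemma \ref{L1}. It takes the place of
Nelson's integrability theorem in \cite{S2}.

Section \ref{S2} contains what we need about unitary representations. The
ordered vector space is introduced in Section \ref{S3}, and its positive
functionals are analysed in Section \ref{S4}. Both theorems follow in
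Section \ref{S5}.

We write $z\preceq z'$ if $z'-z$ is a finite sum of elements $u^*u$ with
$u\in\cE$. Such sums lie in $\cT_f$. For
$I=(i_1,\dots,i_k)\in\{0,\dots,d\}^k$ we put $|I|=k$ and
$x_I=x_{i_1}\cdots x_{i_k}$. Since $x_0$ is a scalar, the $x_I$ with $|I|=k$
span $\cE_k$.

\section{Unitary Representations and Positivity}\label{S2}

A strongly continuous unitary representation $U$ of $G$ gives a
$*$-representation $dU$ of $\cE$ on the space $\cD^\infty(U)$ of smooth
vectors, and $dU(z)\ge0$ means that $\langle dU(z)u,u\rangle\ge0$ on this
space. The seminorms $\|dU(z)\cdot\|$, $z\in\cE$, make $\cD^\infty(U)$ a
Fr\'echet space on which $G$ acts continuously (\cite{Wa}, Section 4.4). The
following criterion is due to Flato, Simon, Snellman and Sternheimer
\cite{FSSS}; see also \cite{S1}, Section 10.5.

\begin{thl}\label{L1}
Let $\g$ be represented by skew-symmetric operators on a pre-Hilbert space
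$\cD$. Suppose that for all $u\in\cD$ and $j=1,\dots,d$ there is a $\tau>0$
with $\sum_k\tau^k\|x_j^ku\|/k!<\infty$. Then there is a unitary
representation $V$ of $G$ on the completion of $\cD$ such that
$\cD\subseteq\cD^\infty(V)$ and $dV(x)u=xu$ for $x\in\g$, $u\in\cD$.
\end{thl}

For $\varphi\in C_c^\infty(G)$ the operator $U(\varphi)=\int\varphi(g)U(g)\,dg$
maps into $\cD^\infty(U)$, and $dU(z)U(\varphi)=U(z\varphi)$, where $z\in\cE$
acts on $\varphi$ through the left regular representation. Hence the element
$z_\varphi:=\varphi^**(z\varphi)$ of the group $C^*$-algebra $C^*(G)$
satisfies $U(z_\varphi)=U(\varphi)^*dU(z)U(\varphi)$ for every $U$. If $u$ is
smooth and $\varphi$ runs through an approximate identity, then
$U(\varphi)u\to u$ in $\cD^\infty(U)$. Therefore
\begin{equation}\label{smear}
dU(z)\ge0\quad\Longleftrightarrow\quad
U(z_\varphi)\ge0\ \text{ for all }\varphi\in C_c^\infty(G).
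\end{equation}
This gives a quick proof of a fact that is obtained in \cite{S2} by direct
integrals.

\begin{thl}\label{L2}
If a unitary representation $V$ of $G$ satisfies $dV(f_l)\ge0$ for all $l$,
then $dV(z)\ge0$ for all $z\in\cE(\g;f)_+$.
\end{thl}
\pf Let $\rho$ be an irreducible representation of the $C^*$-algebra
$V(C^*(G))$. Then $U=\rho\circ V$ is an irreducible representation of
$C^*(G)$, that is, of $G$. As $\rho$ preserves positivity, (\ref{smear}) shows
that $U\in\cK_f$. Hence $\rho(V(z_\varphi))=U(z_\varphi)\ge0$ for all
$\varphi$. An element of a $C^*$-algebra that is positive in all irreducible
representations is positive. So $V(z_\varphi)\ge0$, and (\ref{smear}) gives
$dV(z)\ge0$.\epf

The next example, a variant of one by Jacobi and Prestel \cite{JP}, serves
only to explain the sign in (ii).

\begin{thex}\label{Ex1}
Let $G=\dR^2$, so that $\cE=\dC[t_1,t_2]$ with $t_j=-\im x_j$. For
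$f=(1,\,t_1-1,\,t_2-1,\,1-t_1t_2)$ we have $\cK_f=\{(1,1)\}$. The element
$c=3+x_1^2+x_2^2=3-|t|^2$ satisfies (i), and it would satisfy (ii) under the
substitution $x_j\mapsto t_j$. In a sum $\sum_l q_lf_l$ with sums of squares
$q_l$, the lexicographic leading exponents of the nonzero summands are
distinct modulo $2$. So an element of $\cT_f$ whose leading monomial is a
square has a positive leading coefficient. Consequently
$\sum_k s^*x_k^*cx_ks=|s|^2ac$ is not in $\cT_f$ for any $s\neq0$.
\end{thex}

\section{An Auxiliary Ordered Vector Space}\label{S3}

We begin with a sum of squares version of the familiar domination of $\cE$ by
the powers of $a$ (compare \cite{N}).

\begin{thl}\label{L3}
Let $k,l\in\dN_0$ and let $z\in\cE_{k+l}$ be hermitean. For each $\delta>0$
there is a $\lambda>0$ such that $\pm z\preceq\delta a^k+\lambda a^l$.
\end{thl}
\pf Put $p_k=\sum_{|I|=k}x_I^*x_I$. The element $z$ is a finite sum of terms
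$u^*v+v^*u$, where $u=x_I$ with $|I|=k$ and $v\in\dC x_J$ with $|J|=l$. We
have $\pm(u^*v+v^*u)\preceq\eta\,u^*u+\eta^{-1}v^*v$ for all $\eta>0$. So for
each $\delta>0$ there is a $\lambda>0$ with
\begin{equation}\label{pk}
\pm z\preceq\delta p_k+\lambda p_l .
\end{equation}
It remains to bound $p_k$ by a multiple of $a^k$. We have $a-1\succeq0$ and
$a^2-a=(a-1)^2+(a-1)\succeq0$. Multiplying on both sides by powers of $a$
gives $1\preceq a\preceq a^2\preceq\cdots$. Let $k\ge1$. Since
$\sigma_{2k}(p_k)=|t|^{2k}$, the element $p_k-a^k$ lies in $\cE_{2k-1}$.
Applying (\ref{pk}) to it with $l=k-1$ and $\delta=\frac12$, we get
$p_k\preceq2a^k+2\lambda p_{k-1}$. As $p_0=1$, the bound follows by
induction.\epf

Let $y=y^*$ be the inverse of $a$ in the skew field of fractions of $\cE$
(\cite{D}, 3.6), to which the involution extends. For $m$ as in
Theorem \ref{T1} we define
\[
\cW=\bigcup_{k\ge0}y^k\cE_{2m+4k}\,y^k,\qquad
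\cC_f=\{w\in\cW:\ a^kwa^k\in\cT_f\text{ for some }k\in\dN\}.
\]
The union is increasing, because $y^kzy^k=y^{k+1}(aza)y^{k+1}$. So $\cW$ is a
$*$-invariant vector space. Since $a\cT_fa\subseteq\cT_f$, the set $\cC_f$ is
a convex cone in the hermitean part $\cW_h$. It contains $a^m$ and $a^{m-1}$.

From $y\cdot y^kzy^k=y^{k+1}(za)y^{k+1}$ and its adjoint we see that $\cW$ is
a bimodule over $\dC[y]$. If $p\in\dC[y]$, then $pa^l\in\cE$ for large $l$,
and hence $p^*\cC_f\,p\subseteq\cC_f$. Finally, Lemma \ref{L3} bounds each
hermitean $z\in\cE_{2m+4k}$ by a multiple of $a^{m+2k}$. Thus
\begin{equation}\label{unit}
\text{for each }w\in\cW_h\text{ there is a }\lambda>0\text{ with }
\lambda a^m\pm w\in\cC_f .
\end{equation}

\section{Positive Functionals on the Auxiliary Space}\label{S4}

In this section $c$ satisfies the assumptions of Theorem \ref{T1}, and $F$ is
a linear functional on $\cW$ with $F\ge0$ on $\cC_f$ and $F(a^m)=1$.

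Let $\cH$ be the Hilbert space obtained from $\dC[y]$ and the positive
semidefinite form $\langle p,q\rangle=F(q^*a^mp)$. For $w$ and $\lambda$ as in
(\ref{unit}) we have $|F(p^*wp)|\le\lambda\|p\|^2$. So every $w\in\cW$ defines
a bounded operator $\Phi(w)$ on $\cH$ by
\[
\langle\Phi(w)p,q\rangle=F(q^*wp),\qquad p,q\in\dC[y].
\]
The map $\Phi$ is linear, preserves the involution, sends $\cC_f$ to positive
operators and sends $a^m$ to the identity. The positive operator
$Y=\Phi(a^{m-1})$ is multiplication by $y$, so that
\begin{equation}\label{mod}
\Phi(yw)=Y\Phi(w),\qquad\Phi(wy)=\Phi(w)Y,\qquad w\in\cW.
\end{equation}
The element $yca=y(ca^2)y$ lies in $\cW$, and (\ref{mod}) yields
$Y\Phi(c)=\Phi(yca)Y$. Hence the self-adjoint operator $\Phi(c)$ leaves
\[
\cH_\infty=\ker Y\qquad\text{and}\qquad\cH_0=\cH_\infty^\perp
\]
invariant. We show that $\langle\Phi(c)\xi,\xi\rangle>0$ for every nonzero
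vector $\xi$ in either space.

\subsection{The space $\cH_0$}\label{S41}

The estimate in the next proof is a simple case of Nelson's analytic
domination \cite{N}, and the invariance argument at the end is of the type
used by Poulsen \cite{P}. For the integrability of analytic functionals in
general see \cite{Ne}.

\begin{thl}\label{L4}
Let $L$ be a linear functional on $\cE$ with $L\ge0$ on $\cT_f$. Suppose that
for some $M>0$ we have $L(a^{2j})\le M^{2j}L(1)$ for all $j\in\dN_0$. Then
$L\ge0$ on $\cE(\g;f)_+$.
\end{thl}
\pf The GNS construction gives a $*$-representation of $\cE$ on a pre-Hilbert
space $\cD=\cE v$ with $L(z)=\langle zv,v\rangle$. We have
$\langle f_lu,u\rangle\ge0$ for all $u\in\cD$. Put
\[
\nu_k=\sup\{M^{-j}\|x_Ia^jv\|:\ |I|=k,\ j\in\dN_0\}.
\]
Then $\nu_0=\|v\|$ by assumption, and $\nu_k\le\nu_{k+1}$ because
$x_0=\im\cdot1$. By Lemma \ref{L3} there is a $\lambda>0$ with
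$\|x_Ju\|\le\lambda\|au\|$ for $|J|=2$ and $u\in\cD$. In particular,
$\nu_1\le\nu_2\le\lambda M\nu_0$.

Each commutator $[a,x_i]$ lies in $\cE_2$. Let $|I|=k$. By the Leibniz rule,
$[a,x_I]$ is a linear combination of the $x_{I'}$ with $|I'|=k+1$, and the
moduli of the coefficients have sum at most $\beta k$, where $\beta$ depends
only on the basis of $\g$. For $|J|=2$ we have
\[
\|x_Jx_Ia^jv\|\le\lambda\|ax_Ia^jv\|
\le\lambda\|x_Ia^{j+1}v\|+\lambda\|[a,x_I]a^jv\|,
\]
and so $\nu_{k+2}\le\lambda(M\nu_k+\beta k\,\nu_{k+1})$. With
$R=\lambda(M+\beta)$ we obtain $\nu_k\le Rk\,\nu_{k-1}$ for all $k\ge1$, and
hence $\nu_k\le R^kk!\,\|v\|$.

Let $x=\sum_{j=1}^d\tau_jx_j\in\g$ with $\tau:=\sum_j|\tau_j|<1/R$. If
$|I|+|J|=n$, then
\[
\sum_{k}\frac{\|x_Ix^kx_Jv\|}{k!}
\le R^n\|v\|\sum_k(R\tau)^k\frac{(k+n)!}{k!}<\infty .
\]
So Lemma \ref{L1} applies and provides a unitary representation $V$. The same
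bound shows that for $u\in\cD$ the series $V(\exp x)u=\sum_kx^ku/k!$ converges
in the Fr\'echet space $\cD^\infty(V)$. The closure $\overline{\cD}$ of $\cD$
in that space is therefore invariant under these $V(\exp x)$, and hence under
$V(G)$, as $G$ is connected. It follows that $V(\varphi)u\in\overline{\cD}$
for $\varphi\in C_c^\infty(G)$ and $u\in\cD$. By continuity, $dV(f_l)$ is
nonnegative on $\overline{\cD}$. Thus the bounded operator
$V(\varphi)^*dV(f_l)V(\varphi)$ is nonnegative on the dense subspace $\cD$,
and (\ref{smear}) gives $dV(f_l)\ge0$. By Lemma \ref{L2},
$L(z)=\langle dV(z)v,v\rangle\ge0$ for $z\in\cE(\g;f)_+$.\epf

Now let $\delta>0$ and let $\xi$ lie in the spectral subspace of $Y$ for
$[\delta,\infty)$. Negative powers of $Y$ are taken on this subspace. Define
\[
L(z)=\langle\Phi(y^kzy^k)\,Y^{-k}\xi,\,Y^{-k}\xi\rangle,\qquad
z\in\cE_{2m+4k}.
\]
By (\ref{mod}) the value does not change when $k$ is increased. So $L$ is a
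linear functional on all of $\cE$. It is nonnegative on $\cT_f$, because
$y^kzy^k\in\cC_f$ for $z\in\cT_f\cap\cE_{2m+4k}$. For large $k$ we have
$\Phi(y^ka^{2j}y^k)=Y^{m+2k-2j}$, whence
\[
L(a^{2j})=\langle Y^{m-2j}\xi,\xi\rangle
\le\delta^{-2j}\langle Y^m\xi,\xi\rangle=\delta^{-2j}L(1).
\]
Lemma \ref{L4} and assumption (i) give $L(c)\ge\varepsilon L(1)$, that is,
\begin{equation}\label{fin}
\langle\Phi(c)\xi,\xi\rangle\ge\varepsilon\langle Y^m\xi,\xi\rangle .
\end{equation}
The union of these spectral subspaces is dense in $\cH_0$, so (\ref{fin})
holds for all $\xi\in\cH_0$. As $Y$ is positive and injective on $\cH_0$, the
right-hand side is strictly positive for $\xi\ne0$.

\subsection{The space $\cH_\infty$}\label{S42}

Let $\xi\in\ker Y$ be a unit vector. For $k\ge1$ and $n=m+2k$ put
\[
\chi_k(z)=\langle\Phi(y^kzy^k)\xi,\xi\rangle,\qquad z\in\cE_{2n}.
\]
This functional is nonnegative on $\cT_f\cap\cE_{2n}$, and it satisfies
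$\chi_k(a^n)=1$ and $\chi_k(a^{n-1})=\langle Y\xi,\xi\rangle=0$. For hermitean
$z\in\cE_{2n-1}$, Lemma \ref{L3} therefore gives $|\chi_k(z)|\le\delta$ for
every $\delta>0$. So $\chi_k$ vanishes on $\cE_{2n-1}$, and $\chi_k(z)$
depends only on the restriction of $\sigma_{2n}(z)$ to the unit sphere $\dS$
of $\dR^d$.

Every even polynomial function on $\dS$ is such a restriction for all large
$k$. Moreover $\chi_{k+1}(aza)=\chi_k(z)$, and $\sigma_2(a)=1$ on $\dS$. Hence
there is a well-defined linear functional $\Lambda$ on the polynomial
functions on $\dS$ which vanishes on the odd ones and satisfies
\[
\Lambda(\sigma_{2n}(z))=\chi_k(z),\qquad z\in\cE_{2n},\ k\ge1 .
\]
Clearly $\Lambda(1)=1$. We claim that $\Lambda(|q|^2)\ge0$ for every
polynomial $q$. Since $\Lambda$ vanishes on odd functions, we may assume that
$q$ is even or odd. If $q$ has the parity of $m$, then $q=\sigma_n(u)$ on
$\dS$ for some $k$ and some $u\in\cE_n$, so
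$\Lambda(|q|^2)=\chi_k(u^*u)\ge0$. The other parity reduces to this one, since
$|q|^2=\sum_j|t_jq|^2$ on $\dS$.

In the GNS representation of $\Lambda$ the coordinates $t_j$ act as commuting
symmetric operators whose squares add up to the identity. They are thus
bounded, and by the spectral theorem $\Lambda$ is integration against a
probability measure $\mu$ on $\dS$. Assumption (ii) now yields
\[
\langle\Phi(c)\xi,\xi\rangle=\chi_1(aca)=\int_{\dS}\sigma_{2m}(c)\,d\mu>0 .
\]

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

Theorem \ref{T2} asserts that $c\in\cC_f$. Suppose that this fails. By
(\ref{unit}), $a^m$ is an internal point of the convex cone $\cC_f$ in
$\cW_h$. The Hahn--Banach separation theorem gives a nonzero real linear
functional $F$ on $\cW_h$ with $F\ge0$ on $\cC_f$ and $F(c)\le0$. By
(\ref{unit}) again, $F(a^m)>0$. We normalize so that $F(a^m)=1$ and extend $F$
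complex linearly to $\cW$.

Section \ref{S4} now applies. Write the unit vector $1\in\cH$ as
$\xi_0+\xi_\infty$ with $\xi_0\in\cH_0$ and $\xi_\infty\in\cH_\infty$. Both
subspaces are invariant under $\Phi(c)$, and at least one of the two vectors
is nonzero. By Subsections \ref{S41} and \ref{S42},
\[
F(c)=\langle\Phi(c)\xi_0,\xi_0\rangle
+\langle\Phi(c)\xi_\infty,\xi_\infty\rangle>0 .
\]
This contradiction proves Theorem \ref{T2}.

For even $m$, Theorem \ref{T1} follows with $s=a^N\in S$. For odd $m$,
consider the hermitean element $c'=\sum_{k=0}^dx_k^*cx_k$. We have
$\sigma_{2m+2}(c')=|t|^2\sigma_{2m}(c)$ and
\[
c'-\varepsilon\cdot1=\sum_{k=0}^dx_k^*(c-\varepsilon\cdot1)x_k
+\varepsilon(a-1)\in\cE(\g;f)_+ .
\]
Theorem \ref{T2} applied to $c'$ gives $a^Nc'a^N\in\cT_f$ for some $N$, and
again we take $s=a^N$.\epf

\end{document}
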